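\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\def\R{\mathbb R}
\def\cF{{\cal F}}
\def\cU{{\cal U}}
\def\cG{{\cal G}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\Jl{\underline J}
\def\Ju{\overline J}
\def\La{\Lambda}
\def\e{\varepsilon}
\def\ind{{\bf 1}}
\def\qed{\hfill$\Box$\medskip}
\def\pf{\noindent{\it Proof:} }

\title{The Upper Price in the Starting and Stopping Problem under Knightian Uncertainty and the Rigidity of Saddle Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\it
Under Knightian uncertainty, a plant which can be switched between several modes has a lower and an upper price. The lower one is known to be given by a system of reflected backward stochastic differential equations (BSDEs for short). We determine the upper one, for path dependent data, through a coupled forward-backward system with oblique reflection. We solve this system and obtain a saddle point in which the plant is operated fractionally. We then ask when the two prices agree, so that the plant has a fair price. For non-degenerate Markovian models we prove that this is a rigid property: in essence, the worst-case drift must not depend on the mode. For two modes and constant costs we give a necessary and sufficient condition. With two sources of risk, generic profits and small costs, there is no fair price, however small the uncertainty, and no lottery over finitely many strategies is optimal.}
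\end{abstract}

\noindent{\bf AMS Classification subjects}: 60G40; 60H10; 93E20; 91A15.
\medskip

\noindent{\bf Keywords}: Real options; Switching; Knightian uncertainty; Reflected BSDEs; Saddle point; Randomized strategy; Cameron--Martin shift.
\bigskip

\noindent{\bf 0. Introduction:} Consider a power station which can be run in several modes, say closed, fired by gas or fired by oil. Each mode earns a profit which depends on fluctuating market prices, and each change of mode has a cost. A strategy $\delta$ prescribes when to change and to which mode. If the law of the prices is known, the station is worth the largest expected yield over all $\delta$. This is the starting and stopping (or {\it switching}) problem of Brennan and Schwartz \cite{BS} and Dixit \cite{D}. Its connection with reflected BSDEs was developed by Hamad\`ene and Jeanblanc \cite{HJ}, Carmona and Ludkovski \cite{CL}, Djehiche et al.\ \cite{DHP}, Hu and Tang \cite{HT}, and Hamad\`ene and Zhang \cite{HZ}.

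Suppose now, as in Chen and Epstein \cite{CE}, that the drift $\theta$ of the underlying noise is only known to stay in a given bounded set. If $J(\delta,\theta)$ is the expected yield under the prior $P^\theta$, the station has two prices:
$$\Jl=\sup_\delta\inf_\theta J(\delta,\theta)\ \le\ \Ju=\inf_\theta\sup_\delta J(\delta,\theta).$$
The first is what a manager can guarantee. The second is the smallest price given by any one of the plausible models. When they agree we say that the station has a {\it fair price}. In that case the robust strategy is also an ordinary optimal strategy under a worst-case prior, a property on which the usual interpretation of robust control rests (see Hansen et al.\ \cite{HSTW}).

Hamad\`ene and Zhang \cite{HZ} raise the question of the fair price, compute $\Jl$, and point out that their optimal pair need not be a saddle point. Later works, such as those of Bayraktar et al.\ \cite{BCP} and Shigeta \cite{Sh}, also deal with the lower value. We know of no characterization of $\Ju$, and of no criterion for $\Jl=\Ju$. The difficulty is that a prior is a law for the noise and cannot react to the mode of the station. To compute $\Ju$ one must therefore steer all components of a system of reflected BSDEs with one common control, and the comparison theorem does not select that control. This does not happen in optimal stopping, where nothing is earned after the decision and saddle points do exist (Riedel \cite{Ri}, Nutz and Zhang \cite{NZ}).

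In this paper we treat both questions. First we show, for any number of modes and path dependent data, that $\Ju$ is given by a coupled forward-backward system, and that this system has a solution (Theorems \ref{verif} and \ref{exist}). Its forward component is the fraction of the station which runs in each mode. Moreover $\Ju$ is the limit of the lower price per station, $J_N$, of a fleet of $N$ identical stations. For semimartingale costs the rate is $1/N$, and this is sharp (Theorem \ref{rate}).

Our main results concern the equality $\Jl=\Ju$ in Markovian models. Optimal switching exhibits hysteresis: at a given time and given prices, the station may be found in different modes, depending on the past. We prove that a fair price, even at one initial state, forces these modes to be linked by common worst-case drifts (Theorem \ref{memory}). With two modes, this says that the worst-case scenario can be chosen without memory. With two sources of risk and generic profits, we prove that the terminal position of any optimal fractional strategy has a law with connected support (Theorem \ref{connected}). It follows that, for small costs,
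$$J_N<\Ju\quad\mbox{for every }N\ge1,$$
whatever the positive degree of uncertainty (Corollary \ref{never}). The robust strategy is then optimal under none of the priors, and a manager who can toss a coin guarantees strictly more than $\Jl$. Finally, for uniformly elliptic diffusions and constant costs, we give a necessary and sufficient condition for a fair price to exist at all initial states (Theorem \ref{criterion}). It only involves the solution of the system of \cite{HZ}.

The idea that randomization hedges ambiguity goes back to Raiffa \cite{Ra}. Randomized or divisible exercise is used for stopping problems under model uncertainty by Belomestny and Kr\"atschmer \cite{BK} and Bayraktar and Zhou \cite{BZ}, and gradual exercise is known to result from risk aversion (Grasselli and Henderson \cite{GH}). A forward-backward system of a related kind was recently introduced by Cosso et al.\ \cite{CDD} for mean field games of stopping. Our existence proof combines the minimax theorem with a compactness argument familiar from markets with transaction costs \cite{Ka}. The main new tool is the estimate of Section 3. Perturbing the path inside a time window of length $\e$ produces a loss of order $\e$ per switch, whereas about $\e^{-1/2}$ perturbations per window suffice to change the whole past. The bookkeeping is in the spirit of the canonical paths used for Markov chains \cite{DiS}.

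The plan is the following. Section 1 describes the model and gives a verification theorem. In Section 2 we solve the forward-backward system and study fleets. Section 3 contains the rigidity theorems, for diffusions with additive noise, and Section 4 the exact criterion. We do not obtain a criterion for path dependent data.

\section{The starting and stopping problem}

\subsection{The model}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ under $P$, and let $(\cF_t)$ be its completed filtration. We write ${\cal H}^2$ for the progressively measurable processes in $L^2(dt\otimes dP)$, and ${\cal S}^2$ for the continuous adapted processes with square integrable supremum. The set of modes is $I=\{1,\dots,m\}$, and $\Delta\subset\R^m$ is the simplex with vertices $e_1,\dots,e_m$. The data are as follows.
\medskip

$(i)$ In mode $j$ the running profit is $\psi_j\in{\cal H}^2$ and the terminal profit is $\xi_j\in L^2(\cF_T)$.

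$(ii)$ A switch from $j$ to $i\ne j$ at time $t$ costs $c_{ji}(t)\ge0$, a continuous adapted process. Almost surely, every cycle of switches has a positive total cost at every time, and $\xi_j\ge\xi_i-c_{ji}(T)$. We set $c_{jj}=0$.

$(iii)$ The possible drifts form a progressively measurable family of non-empty convex compact sets $\Theta_t(\omega)\subset\{|\theta|\le\kappa\}$. We denote by $\cU$ the set of its progressively measurable selections. For $\theta\in\cU$, the prior $P^\theta$ has density
$$L^\theta=\exp\Big(\int_0^T\theta_t\,dB_t-\frac12\int_0^T|\theta_t|^2dt\Big),$$
and $B^\theta=B-\int_0^\cdot\theta_t\,dt$ is a $P^\theta$-Brownian motion. We write $E^\theta_t$ for the conditional expectation under $P^\theta$ given $\cF_t$. All moments of $L^\theta$ and $1/L^\theta$ are bounded uniformly in $\theta$.
\medskip

The Knightian model of \cite{HZ} corresponds to $m=2$ and $\xi=0$, with $\Theta_t$ the convex hull of the drifts allowed there. Passing to the convex hull does not change the lower price. Set
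$$H(t,z)=\min_{\theta\in\Theta_t}\theta\cdot z,\qquad \Gamma(t,z,z')=H(t,z+z')-H(t,z)-H(t,z')\ge0 .$$
A minimizer in $H(t,z)$ is called a {\it worst drift} for $z$. Worst drifts can be chosen measurably. We say that $z$ and $z'$ are {\it aligned} if they have a common worst drift, which is equivalent to $\Gamma(t,z,z')=0$.

The plant starts in mode 1. A {\it strategy} $\delta$ is a non-decreasing sequence of stopping times together with the modes chosen at those times. It makes a.s.\ finitely many switches, and several of them may occur at the same time.

A {\it plan} is a family $\La=(\La^{ji})_{i\ne j}$ of adapted, right continuous, non-decreasing, finite processes with $\La_{0-}=0$, such that
\begin{equation}\label{forward}
p_t:=e_1+\sum_{i\ne j}\La^{ji}_t(e_i-e_j)\in\Delta,\qquad t\le T .
\end{equation}
Here $p^j_t$ is the fraction of the plant in mode $j$, and $\La^{ji}_t$ is the amount moved from $j$ to $i$ up to time $t$. A strategy is identified with the plan which counts its switches. Put $|\La|_t=\sum\La^{ji}_t$ and $A_T=\sum\int_{[0,T]}c_{ji}\,d\La^{ji}$. The yield after time $t$ is
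$$F_t(\La)=\int_t^Tp_s\cdot\psi(s)\,ds+p_T\cdot\xi-\sum_{i\ne j}\int_{(t,T]}c_{ji}\,d\La^{ji}.$$
The total yield is $F(\La)=F_{0-}(\La)$, and $J(\La,\theta)=E^\theta F(\La)\in[-\infty,\infty)$. The prices $\Jl$ and $\Ju$ are defined with strategies, as in the Introduction, and
$$J_N=\sup_{\delta^1,\dots,\delta^N}\ \inf_{\theta\in\cU}\ \frac1N\sum_{k=1}^NJ(\delta^k,\theta).$$
Thus $\Jl=J_1\le J_N\le\Ju$. The number $J_N$ is also what the manager of a single plant can guarantee by drawing one of $N$ strategies with a fair lottery independent of $B$.

\subsection{Properties of the model}

\begin{lem}\label{flow}
There is a finite random variable $C_*$ such that $|\La|_T\le C_*(1+A_T)$ for every plan.
\end{lem}
\pf Fix $\omega$. By continuity there are $\e>0$ and a finite partition of $[0,T]$ into intervals such that, on each interval, every cycle contains an arc whose cost stays above $\e$. Fix an interval and call such arcs expensive. During this interval they carry a total amount at most $A_T/\e$. The other arcs form an acyclic graph, so we may order the modes in such a way that they all go forward. The net amount leaving an initial segment of this order is at most 1, and only expensive arcs enter the segment. Hence each of the other arcs carries at most $1+A_T/\e$. \qed

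Let $f(t,z)$ be either $\theta_t\cdot z$, for some $\theta\in\cU$, or $H(t,z)$. Consider the system, for $j\in I$,
\begin{equation}\label{rbsde}
\left\{\begin{array}{l}
\displaystyle Y^j_t=\xi_j+\int_t^T[\psi_j(s)+f(s,Z^j_s)]\,ds-\int_t^TZ^j_s\,dB_s+K^j_T-K^j_t,\\[2mm]
\displaystyle S^{ji}_t:=Y^j_t-Y^i_t+c_{ji}(t)\ge0,\qquad \int_0^T\min_{i\ne j}S^{ji}_t\,dK^j_t=0 .
\end{array}\right.
\end{equation}
By \cite[Theorem 2.4]{HZ}, under $(i)$--$(iii)$ it has a solution with $Y^j,K^j\in{\cal S}^2$, $Z^j\in{\cal H}^2$, and $K^j$ non-decreasing from 0. We denote it by $(Y^\theta,Z^\theta,K^\theta)$ in the first case and by $(\hat Y,\hat Z,\hat K)$ in the second.

For any plan, write $\bar Z=\sum_jp^jZ^j$. Integration by parts in $p\cdot Y$ gives, for $t=0-$ and for $t\in[0,T]$,
\begin{equation}\label{basic}
F_t(\La)=p_t\cdot Y_t+\int_t^T\bar Z_s\,dB_s-\int_t^T\sum_jp^j_sf(s,Z^j_s)\,ds-R_t(\La),
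\end{equation}
where
$$R_t(\La)=\int_t^Tp_s\cdot dK_s+\sum_{i\ne j}\int_{(t,T]}S^{ji}\,d\La^{ji}\ge0 .$$
We write $R=R_{0-}$. The next statement is the usual verification argument (compare \cite[Theorem 1.3]{HZ}), extended to plans.

\begin{prop}\label{known}
$(i)$ For $\theta\in\cU$ we have $Y^{\theta,1}_0=\max_\delta J(\delta,\theta)=\max_\La J(\La,\theta)$. A plan is optimal if and only if $R(\La)=0$, and then $F(\La)\in L^2$.

$(ii)$ We have $\hat Y^1_0=\Jl$, and the supremum in $\Jl$ is attained. A strategy attains it if and only if $R(\delta)=0$, where $R$ is now computed from $(\hat Y,\hat K)$.

$(iii)$ On any interval $[t,T]$, the solution of (\ref{rbsde}) is unique among solutions with a finite moment of some order greater than one.
\end{prop}
\pf In mode $j$, wait until some $S^{ji}$ vanishes. If this happens before $T$, switch to the smallest such $i$, and repeat. If the switches accumulated, then at the limit time all the $S^{ji}$ along some cycle would vanish. This is impossible, because their sum is the cost of the cycle. We have thus defined a strategy, and it satisfies $R=0$.

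Stochastic integrals of $\bar Z$ against $B^\theta$ are $P^\theta$-martingales, by H\"older's inequality. In case $(i)$, (\ref{basic}) therefore gives $J(\La,\theta)=Y^{\theta,1}_0-E^\theta R(\La)$. In case $(ii)$, $p$ takes its values in the vertices of $\Delta$, so
$$J(\delta,\theta)=\hat Y^1_0+E^\theta\Big[\int_0^T\big(\theta_t\cdot\bar Z_t-H(t,\bar Z_t)\big)dt-R(\delta)\Big].$$
The integral is non-negative, and it vanishes when $\theta$ is a worst drift for $\bar Z$. This proves $(i)$ and $(ii)$. The same argument, started at time $t$ in mode $j$, represents $Y^j_t$ as a conditional price. It uses only a moment of order greater than one. So $Y$ is unique, and hence so are $Z$ and $K$. \qed

A fleet of $N$ plants is itself a switching problem, with modes $I^N$ and with profits and costs added over the plants. Proposition \ref{known} therefore computes $J_N$ and shows that it is attained.

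\subsection{A verification theorem. Connection with a forward-backward system}

We look for $\theta\in\cU$, a plan $\La$ and processes $(Y,Z,K)$ such that
\begin{equation}\label{fb}
\left\{\begin{array}{l}
(Y,Z,K)\mbox{ solves (\ref{rbsde}) with }f(t,z)=\theta_t\cdot z,\\[1mm]
dp_t=\sum_{i\ne j}(e_i-e_j)\,d\La^{ji}_t,\qquad p_{0-}=e_1,\qquad p_t\in\Delta,\\[1mm]
S^{ji}_t\,d\La^{ji}_t=0,\qquad p^j_t\,dK^j_t=0,\\[1mm]
\theta_t\cdot\bar Z_t=H(t,\bar Z_t)\quad dt\otimes dP\mbox{-a.e.},\qquad \bar Z=\sum_jp^jZ^j .
\end{array}\right.
\end{equation}
In words, all modes are valued under one prior. Capacity moves only when a switch is optimal, and it never stays in a mode which ought to be left. The prior is the worst one for the total exposure $\bar Z$ of the plant.

\begin{thm}\label{verif}
A pair $(\La,\theta)$ is part of a solution of (\ref{fb}) if and only if it is a saddle point, that is,
$$J(\La',\theta)\le J(\La,\theta)\le J(\La,\theta')\quad\mbox{for all plans }\La'\mbox{ and all }\theta'\in\cU .$$
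In that case $Y^1_0=J(\La,\theta)=\Ju=\max_{\La'}\inf_{\theta'}J(\La',\theta')$.
\end{thm}
\pf By Proposition \ref{known}, the left inequality is equivalent to $R(\La)=0$, which is the third line of (\ref{fb}). When it holds, (\ref{basic}) gives
$$J(\La,\theta')=Y^1_0+E^{\theta'}\int_0^T(\theta'_t-\theta_t)\cdot\bar Z_t\,dt .$$
Taking for $\theta'$ a worst drift for $\bar Z$, we see that the right inequality is equivalent to the last line of (\ref{fb}). The final assertion holds because, under each prior, plans and strategies have the same optimal value. \qed

\section{The forward-backward system: Existence}

\begin{thm}\label{exist}
The system (\ref{fb}) has a solution. Moreover $J_N\to\Ju$ as $N\to\infty$.
\end{thm}
\pf The set $\cL=\{L^\theta:\theta\in\cU\}$ consists of the terminal values of the non-negative square integrable martingales $L=1+\int\zeta\,dB$ such that $\zeta_t\in L_t\Theta_t$. This condition is convex and closed in $L^2$. Since $\cL$ is bounded in $L^2$, it is convex and weakly compact (compare \cite{CE}).

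Let $\cC$ be the convex hull of the strategies whose yield is in $L^2$. The map $F$ is affine, so Sion's minimax theorem \cite{Si} applies to the bilinear form $E[LF]$ on $\cL\times F(\cC)$. Together with Proposition \ref{known}$(i)$, it gives
\begin{equation}\label{minimax}
\Ju=\min_{\theta}\sup_{\La\in\cC}J(\La,\theta)=\sup_{\La\in\cC}\min_\theta J(\La,\theta).
\end{equation}
Let $\theta^*$ attain the first minimum. If the weights of an element of $\cC$ are rounded to multiples of $1/N$, its yield changes by $O(1/N)$ in $L^2$. Hence $J_N\to\Ju$.

Now take $\La^n\in\cC$ with $\min_\theta J(\La^n,\theta)\to\Ju$. The costs of the $\La^n$ are bounded in $L^1(P^{\theta^*})$. By Lemma \ref{flow}, the convex hull of the variables $|\La^n|_T$ is bounded in probability. Recall that any sequence of non-negative random variables has convex combinations of its tails which converge a.s., with a finite limit if its convex hull is bounded in probability \cite[Lemma A1.1]{DS}. Such combinations of the $\La^n$ still form a maximizing sequence, by concavity. By a diagonal argument we may thus assume that $\La^n_t$ converges a.s.\ for every rational $t$ and for $t=T$.

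Let $\La^*$ be the right continuous regularization of the limit. It is adapted, and a.s.\ the measures $d\La^n$ converge weakly on $[0,T]$ to $d\La^*$. Moreover $p^n_t\to p^*_t$ for $t=T$ and for all but countably many $t$. Hence $\La^*$ is a plan and, the costs being continuous, $F(\La^n)\to F(\La^*)$ a.s. All yields are bounded above by one variable in $L^2$. By Fatou's lemma, $J(\La^*,\theta)\ge\Ju$ for every $\theta$. On the other hand $J(\La,\theta^*)\le\Ju$ for every plan. So $(\La^*,\theta^*)$ is a saddle point, and Theorem \ref{verif} applies. \qed

From now on we call a plan {\it optimal} if $\inf_\theta J(\La,\theta)=\Ju$. Any such plan forms a saddle point with $\theta^*$, and so it is part of a solution of (\ref{fb}).

The next theorem is obtained by rounding an optimal plan. A related rounding problem for online algorithms is studied in \cite{CM}.

\begin{thm}\label{rate}
Assume that each $c_{ji}$ is the sum of a continuous square integrable martingale and of a continuous process with square integrable variation. Then $0\le\Ju-J_N\le C/N$.
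\end{thm}
\pf Let $\La$ be an optimal plan, let $N'=N-m(m-1)>0$, and let $\phi^{ji}\in[0,1)$ be the fractional part of $N'\La^{ji}$. Define $\La^N$ by
$$N\La^{N,ji}_t=\lfloor N'\La^{ji}_t\rfloor+(m-1)\ind_{\{j=1\}},\qquad t\ge0 .$$
The second term places a reserve of $m-1$ plants in each mode. We get
$$Np^N_t=N'p_t+(m-1)\sum_ie_i-\sum_{i\ne j}\phi^{ji}_t(e_i-e_j).$$
The coordinates of this vector are non-negative integers, so $\La^N$ is a plan.

The process $N\La^N$ has finitely many jumps. Each jump is an integer flow. It decomposes into cycles, and into paths leading from modes which lose plants to modes which gain plants. Drop the cycles and assign one available plant to each path. This gives $N$ strategies whose average yield is at least $F(\La^N)$.

Finally, $|Np^N-N'p|$ is bounded by a constant depending on $m$, and
$$\int_{[0,T]}c_{ji}\,d\phi^{ji}=c_{ji}(T)\phi^{ji}_T-\int_0^T\phi^{ji}_{t-}\,dc_{ji}(t).$$
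Hence $NF(\La^N)-N'F(\La)$ is bounded in $L^2$, uniformly in $N$. Therefore $NJ_N\ge N'\Ju-C$. \qed

\begin{exa}{\rm
The rate is sharp. Take $m=T=2$, $d=1$, $\Theta=[-\kappa,\kappa]$ and $c_{12}=c_{21}=1$. Let $\psi_1=0$, $\psi_2=\ind_{[0,1]}$ and $\xi_1=-\xi_2=\frac12\,{\rm sign}(B_2-B_1)$. Write $q_t$ for the fraction in mode 2. The costs paid on $[0,1]$ are at least $\int_0^1q_t\,dt$, and those paid later are at least $|q_2-q_1|$. So every plan satisfies $F\le(1-2q_1)\xi_1$. Under $P$ the right side has mean zero, and the plan $q\equiv\frac12$ has $F=0$. Hence $\Ju=0$. For a fleet of odd size $N$ we have $|1-2q_1|\ge1/N$. The drift $-\kappa\,{\rm sign}(1-2q_1)$ on $(1,2]$ then shows that $J_N\le-P(|B_1|<\kappa)/(2N)$. \qed}
\end{exa}

\section{Rigidity of saddle points}

In this section we work under the following assumption.

\begin{assum}\label{A3}
$(i)$ $dX_t=a(t,X_t)\,dt+dB_t$ and $X_0=x_0$, where $a$ is Borel, uniformly Lipschitz in $x$, and $a(\cdot,0)$ is bounded.

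$(ii)$ $\psi_j$, $c_{ji}$ and $\Theta$ are Borel functions of $(t,X_t)$, and $\xi_j$ is a Borel function of $X_T$.

$(iii)$ For $i\ne j$ the functions $c_{ji}$ are $C^{1,2}$ and bounded below by a positive constant. The functions $\psi_j$, $\xi_j$, $c_{ji}$ and the derivatives of $c_{ji}$ grow at most exponentially in $x$, uniformly in $t$.
\end{assum}

This covers geometric Brownian motions and mean reverting log-prices. We write $H(t,x,z)$ and $\Gamma(t,x,z,z')$ when the state is needed. We will see that $\hat Z^j_t=z^j(t,X_t)$ for some Borel functions $z^j$.

\begin{thm}\label{memory}
Assume $\Jl=\Ju$. Let $\alpha_t$ be the mode at time $t$ of any strategy attaining $\Jl$, and set
$$I(t,x)=\{j:\ P(\alpha_t=j\mid X_t=x)>0\}.$$
Join $i,j\in I(t,x)$ by an edge when $z^i(t,x)$ and $z^j(t,x)$ are aligned. Then, for a.e.\ $(t,x)$, this graph is connected.

In particular, suppose that $m=2$, or that each $z^j(t,x)$ has a single worst drift for a.e.\ $(t,x)$. Then one feedback $\hat\theta(t,x)$ is a worst drift for all the modes in $I(t,x)$, for a.e.\ $(t,x)$.
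\end{thm}

The proof is given in \S3.3. It rests on two estimates which hold for every solution of (\ref{fb}).

\subsection{Perturbation inside a time window}

The processes $X$ and $B$ generate the same filtration, so we regard every random variable $U$ as a functional of $X$. A {\it shift} is a Lipschitz function $g:[0,T]\to\R^d$ with $g(0)=0$. Its {\it energy} is $\int_0^T|\dot g|^2dt$. We write $U^g=U(X+g)$.

By Girsanov's theorem the laws of $X+g$ and $X$ are equivalent. The density is the exponential martingale with integrand $\dot g(t)+a(t,X_t-g(t))-a(t,X_t)$. All its moments are therefore bounded in terms of the energy of $g$. In particular, if $U\in L^q$ then $U^g\in L^{q'}$ for $q'<q$.

\begin{lem}\label{holder}
Let $\lambda\in(0,1)$, $q>1$ and $M>0$. There is a constant $C$ such that
$$E^\theta[U^g]\le C\,(E^{\theta'}U)^\lambda$$
whenever $U\ge0$, $E[U^q]\le M$, the energy of $g$ is at most $M$, and $\theta,\theta'$ are progressively measurable and bounded by $\kappa$.
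\end{lem}
\pf We have $E^\theta[U^g]=E^{\theta'}[\rho U]$, where all moments of $\rho$ are uniformly bounded. By H\"older's inequality this is at most $(E^{\theta'}U)^\lambda\,(E^{\theta'}[\rho^{1/(1-\lambda)}U])^{1-\lambda}$. A second use of H\"older's inequality bounds the last factor. \qed

Fix a solution $(Y,Z,K,\La,\theta)$ of (\ref{fb}). Since $F(\La)\in L^2$ and the costs are bounded below, $|\La|_T\in L^2$. For $0\le s<t\le T$ set
\begin{equation}\label{D}
\begin{aligned}
D_{s,t}&=\sum_{i\ne j}S^{ji}_t\,(\La^{ji}_t-\La^{ji}_s)\\
&=\sum_{i\ne j}c_{ji}(t,X_t)(\La^{ji}_t-\La^{ji}_s)-(p_t-p_s)\cdot Y_t .
\end{aligned}
\end{equation}
These variables are non-negative by the first expression, and bounded in $L^{3/2}$ by the second.

\begin{lem}\label{window}
$(i)$ There is a random variable $\Phi$ with moments of all orders such that
$$E^\theta D_{s,t}\le(t-s)\,E^\theta\big[\Phi\,(|\La|_t-|\La|_s)\big].$$
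$(ii)$ Let $g$ be a shift which vanishes outside $(s,t)$. Let $\tilde\theta$ be equal to $\theta$ on $[0,t]$ and to $\theta^g$ on $(t,T]$. Then
$$E^{\tilde\theta}\int_t^T\Gamma(r,X_r,\bar Z_r,\bar Z^g_r)\,dr\le E^\theta\big[D_{s,t}+D^g_{s,t}\big].$$
\end{lem}
\pf $(i)$ Integrate by parts and use $S^{ji}d\La^{ji}=0$. This gives
$$D_{s,t}=-\int_s^t(p_{r-}-p_s)\cdot dY_r+\sum_{i\ne j}\int_s^t(\La^{ji}_{r-}-\La^{ji}_s)\,dc_{ji}(r,X_r).$$
We have $-dY=\psi\,dr+dK-Z\,dB^\theta$, and
$$(p_r-p_s)\cdot dK_r=-p_s\cdot dK_r\le0 .$$
The integrals against $B^\theta$ have mean zero under $P^\theta$. The remaining $dr$-integrands are bounded by $\Phi\,(|\La|_t-|\La|_s)$. Here $\Phi$ is a multiple of the supremum in time of $|\psi|$ and of the $P^\theta$-drifts of the costs.

$(ii)$ Up to time $s$, shifted and unshifted processes coincide. From time $t$ on, the shift changes neither $X$ nor the increments of $B$. Hence $(Y^g,Z^g,K^g,\La^g,\theta^g)$ satisfies (\ref{fb}) on $[t,T]$, with the same data and with the initial position $p^g_t$. In particular $\tilde\theta\in\cU$.

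We evaluate $F_t(\La)$ by (\ref{basic}) in two ways, first with $Y$ and then with $Y^g$:
$$p_t\cdot Y_t+E^{\tilde\theta}_t\int_t^T(\theta^g_r-\theta_r)\cdot\bar Z_r\,dr=E^{\tilde\theta}_tF_t(\La)\le p_t\cdot Y^g_t .$$
By the last line of (\ref{fb}),
$$(\theta^g-\theta)\cdot\bar Z=\theta^g\cdot(\bar Z+\bar Z^g)-H(\bar Z^g)-H(\bar Z)\ge\Gamma(\bar Z,\bar Z^g).$$
Exchanging the roles of the two solutions gives $p^g_t\cdot Y^g_t\le p^g_t\cdot Y_t$. Adding the two inequalities and using $p^g_s=p_s$, we obtain
$$E^{\tilde\theta}_t\int_t^T\Gamma(r,X_r,\bar Z_r,\bar Z^g_r)\,dr\le(p_t-p_s)\cdot(Y^g_t-Y_t)+(p^g_t-p^g_s)\cdot(Y_t-Y^g_t).$$
The vector $Y^g_t$ satisfies the obstacle constraints with the costs $c_{ji}(t,X_t)$. Therefore
$$(p_t-p_s)\cdot Y^g_t\le\sum_{i\ne j}c_{ji}(t,X_t)(\La^{ji}_t-\La^{ji}_s).$$
By (\ref{D}), the first term on the right of the previous inequality is at most $D_{s,t}$. In the same way the second is at most $D^g_{s,t}$. It remains to take expectations, noting that $P^{\tilde\theta}=P^\theta$ on $\cF_t$. \qed

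\subsection{Changing the whole past}

For $0<t_1<T$, let ${\cal B}(t_1)$ be the set of shifts which vanish on $[t_1,T]$.

\begin{prop}\label{chain}
Let $h\in{\cal B}(t_1)$. There is a constant $C$ such that, for each $n\ge1$, one can find $0=h_0,h_1,\dots,h_L=h$ in ${\cal B}(t_1)$ with
\begin{equation}\label{chainest}
\sum_{l=0}^{L-1}E\int_{t_1}^T\Gamma\big(r,X_r,\bar Z^{h_l}_r,\bar Z^{h_{l+1}}_r\big)\,dr\le\frac C{\sqrt n}\,.
\end{equation}
\end{prop}
\pf Let $\e=t_1/n^2$. For $0\le k\le n^2$ put
$$\chi_k(t)=(1-|t/\e-k|)^+,\qquad g_k=\chi_kh/n .$$
Then $\sum_kg_k=h/n$, and $g_k$ vanishes outside the interior of the window
$$W_k=[(k-1)\e,(k+1)\e]\cap[0,t_1].$$
Starting from $0$, add $g_0,g_1,\dots,g_{n^2}$ one after the other, and do this $n$ times. This defines the $h_l$, with $L=n(n^2+1)$.

Each $h_l$ has the form $\frac{\nu}{n}h+\frac1nh\sum_{k'<k}\chi_{k'}$ with $0\le\nu\le n$. The derivatives of the $h_l$ and of the $g_k$ are bounded, except on a set of length at most $2\e$, where they are $O(1/(n\e))$. Since $n^2\e=t_1$, all these shifts have energy bounded independently of $n$.

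Let $D_k$ be the variable (\ref{D}) for the window $W_k$, and let
$$U_k=\int_{t_1}^T\Gamma(r,X_r,\bar Z_r,\bar Z^{g_k}_r)\,dr .$$
The $U_k$ are bounded in $L^{3/2}$. If $h_{l+1}=h_l+g_k$, the $l$-th term of (\ref{chainest}) is $E[U_k^{h_l}]$. Choose $\lambda$ with $\lambda^2=7/8$. We apply Lemma \ref{holder}, then Lemma \ref{window}$(ii)$, then Lemma \ref{holder} again:
$$E[U_k^{h_l}]\le C(E^{\tilde\theta}U_k)^\lambda\le C\big(E^\theta D_k+E^\theta D_k^{g_k}\big)^\lambda\le C(E^\theta D_k)^{7/8}.$$
In the last step we also used that $E^\theta D_k$ is bounded. The windows overlap at most twice, so Lemma \ref{window}$(i)$ gives $\sum_kE^\theta D_k\le Cn^{-2}$. Each $k$ is used $n$ times. By concavity, the sum in (\ref{chainest}) is at most
$$Cn\,(n^2+1)^{1/8}\,(n^{-2})^{7/8}\le Cn^{-1/2}.$$
\qed

We also need the zero-one law for Brownian bridges, in the following form.

\begin{lem}\label{zeroone}
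Let $\zeta$ be progressively measurable. Assume that $\zeta^h=\zeta$ a.e.\ on $(t_1,T)\times\Omega$, for every $t_1$ and every $h\in{\cal B}(t_1)$. Then $\zeta_t$ is $dt\otimes dP$-a.e.\ equal to a Borel function of $(t,X_t)$.
\end{lem}
\pf Only null sets are involved, so we may assume $a=0$. We may also assume that $\zeta$ is bounded. Using countably many pairs $(t_1,h)$, we see that for a.e.\ $t$ the variable $\zeta_t$ is a.s.\ invariant under a dense subset of $H^1_0(0,t)$. These shifts act continuously in probability, so $\zeta_t$ is invariant under each element of $H^1_0(0,t)$.

Write $X$ on $[0,t]$ as its affine interpolation plus a sine series. The coefficients of the series are independent Gaussian variables, independent of $X_t$. By Fubini's theorem, for every $k$ the variable $\zeta_t$ a.s.\ does not depend on the first $k$ coefficients. Kolmogorov's zero-one law, conditionally on $X_t$, gives $\zeta_t=E[\zeta_t\mid X_t]$. \qed

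\subsection{Proof of Theorem \ref{memory}}

If $h\in{\cal B}(t_1)$, then $(\hat Y^h,\hat Z^h,\hat K^h)$ solves the same system as $(\hat Y,\hat Z,\hat K)$ on $[t_1,T]$. By Proposition \ref{known}$(iii)$ and Lemma \ref{zeroone}, we get $\hat Z^j_t=z^j(t,X_t)$.

Since $\Jl=\Ju$, the given strategy $\delta$ is an optimal plan. It is therefore part of a solution of (\ref{fb}). Applying (\ref{basic}) to $Y$ and to $\hat Y$, we obtain two solutions of the BSDE with generator $H$ and terminal value $F(\delta)$. By uniqueness,
$$\bar Z_t=z^{\alpha_t}(t,X_t)\qquad dt\otimes dP\mbox{-a.e.}$$

Fix $\gamma>0$ and two disjoint non-empty sets of modes $A$ and $A'$. Let $G$ be the set of $(t,x)$ such that $I(t,x)\subset A\cup A'$ and
$$\Gamma(t,x,z^i(t,x),z^j(t,x))\ge\gamma\quad\mbox{for all }i\in A,\ j\in A' .$$
Put $\zeta_t=\ind_{\{(t,X_t)\in G,\ \alpha_t\in A\}}$. Let $g,g'\in{\cal B}(t_1)$. These shifts preserve null sets and leave $X_t$ unchanged for $t>t_1$. Hence, a.e.\ on $\{t>t_1,\ (t,X_t)\in G\}$, both $\alpha^g_t$ and $\alpha^{g'}_t$ lie in $A\cup A'$. It follows that
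$$\gamma\,|\zeta^g_t-\zeta^{g'}_t|\le\Gamma(t,X_t,\bar Z^g_t,\bar Z^{g'}_t)\qquad\mbox{a.e.\ for }t>t_1 .$$
Sum this inequality along the chain of Proposition \ref{chain} and let $n\to\infty$. We get $\zeta^h=\zeta$ a.e.\ after $t_1$, for every $h\in{\cal B}(t_1)$.

By Lemma \ref{zeroone}, $\zeta_t$ is a function of $(t,X_t)$. So, for a.e.\ $(t,x)\in G$, the set $I(t,x)$ is contained in $A$ or in $A'$. Letting $A$, $A'$ and the rational number $\gamma$ vary, we obtain the connectedness.

Under either of the additional hypotheses, connectedness implies that the vectors $z^j(t,x)$, $j\in I(t,x)$, have a common worst drift. Any worst drift for their sum is then such a drift, and it can be chosen measurably. \qed

\subsection{No finite lottery is optimal}

\begin{thm}\label{connected}
Let $a=0$, $\xi=0$ and $\Theta=\{|\theta|\le\kappa\}$ with $\kappa>0$. Let the costs be positive constants, and let $\psi$ and $\nabla\psi$ be bounded and continuous. Assume that
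\begin{equation}\label{ND}
\begin{array}{c}
\mbox{for all $p\ne q$ in $\Delta$ there is a point $x$ at which}\\
\mbox{$\nabla(p\cdot\psi)(T,x)$ and $\nabla(q\cdot\psi)(T,x)$ are linearly independent.}
\end{array}
\end{equation}
Then, for every optimal plan, the law of $p_T$ has connected support. In particular $p_T$ is either deterministic or takes uncountably many values.
\end{thm}

For two modes, (\ref{ND}) says that $\nabla\psi_1(T,x)$ and $\nabla\psi_2(T,x)$ are independent at a single point. For any $m$, it holds as soon as the 2-forms $d\psi_i\wedge d\psi_j$, $i<j$, taken at time $T$, are linearly independent over $\R$. When $d\ge2$ this last property is open and dense.
\medskip

\pf Let $M=\max_{i,j}\sup|\psi_i-\psi_j|$. Choose $0<t_0<t_1<T$ with $M(T-t_0)<\min_{i\ne j}c_{ji}$. On $[t_0,T]$ the processes $E^\theta_t\int_t^T\psi_j\,ds$ satisfy the obstacle constraints strictly, so they are equal to $Y^j$. Hence no capacity moves on $[t_0,T]$, and $p_T=p_{t_0}$.

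On this interval, $(p_T\cdot Y,\bar Z)$ solves the BSDE with generator $p_T\cdot\psi-\kappa|z|$ and terminal value 0. Therefore $\bar Z_t=\nabla v^{p_T}(t,X_t)$, where, with $Q$ the heat semigroup,
$$v^p(t,\cdot)=\int_t^TQ_{s-t}\big(p\cdot\psi(s,\cdot)-\kappa|\nabla v^p(s,\cdot)|\big)\,ds .$$
The bound $\|\nabla Q_r\varphi\|_\infty\le Cr^{-1/2}\|\varphi\|_\infty$ and the contraction principle show that $\nabla v^p$ is bounded and continuous in $(t,x,p)$, with $|\nabla v^p|\le C(T-t)$. The nonlinear term then contributes $O((T-t)^{3/2})$ to the gradient, so
$$\frac{\nabla v^p(t,x)}{T-t}\longrightarrow\nabla(p\cdot\psi)(T,x)\qquad\mbox{as }t\uparrow T .$$
Here $\Gamma(z,z')=\kappa(|z|+|z'|-|z+z'|)$, which is positive when $z$ and $z'$ are independent. By (\ref{ND}), the continuous function
$$\gamma(x,p,q)=E\int_{t_1}^T\Gamma(\nabla v^p,\nabla v^q)(r,x+B_r-B_{t_1})\,dr$$
is thus positive whenever $p\ne q$.

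Suppose that the support of $p_T$ is the union of two disjoint non-empty compact sets $\Sigma_0$ and $\Sigma_1$. Let $\zeta=\ind_{\{p_T\in\Sigma_1\}}$, and let $\gamma_\rho>0$ be the minimum of $\gamma$ on $\{|x|\le\rho\}\times\Sigma_0\times\Sigma_1$. Conditioning on $\cF_{t_1}$, we see that the $l$-th term of (\ref{chainest}) is at least
$$\gamma_\rho\,P\big(\zeta^{h_l}\ne\zeta^{h_{l+1}},\ |X_{t_1}|\le\rho\big).$$
Let $n\to\infty$ and then $\rho\to\infty$. We get $\zeta^h=\zeta$ a.s.\ for every $h\in{\cal B}(t_1)$.

But $\zeta$ is $\cF_{t_0}$-measurable, and the restriction of $h$ to $[0,t_0]$ is an arbitrary shift. The Cameron--Martin zero-one law, proved as in Lemma \ref{zeroone}, shows that $\zeta$ is a.s.\ constant. This is a contradiction, since both $\Sigma_0$ and $\Sigma_1$ have positive probability. \qed

\begin{cor}\label{never}
In the setting of Theorem \ref{connected}, assume that two different modes are each strictly the most profitable at some point $(T,x)$. Let $c_{ji}=\e\bar c_{ji}$, with fixed $\bar c_{ji}>0$. Then there is $\e_0>0$ such that, for all $0<\e\le\e_0$, all initial states $x_0$ and all $N\ge1$,
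$$\Jl\le J_N<\Ju .$$
In particular, no pair formed by a strategy and a prior is a saddle point.
\end{cor}
\pf Suppose $J_N=\Ju$. The average of $N$ strategies attaining $J_N$ is then an optimal plan $\La$. Its terminal position takes finitely many values, so it is deterministic by Theorem \ref{connected}. One of the two distinguished modes, say $j$, therefore contains at most half of the plants at time $T$, almost surely.

Choose $\beta>0$ and a ball $O$ such that $\psi_j\ge\psi_i+\beta$ on $O$ for all $i\ne j$ and all times close to $T$. Let $c_-$ and $c_+$ be the smallest and largest costs, and let $s=T-2c_+/\beta$. On the event that $X_s$ lies in the concentric ball of half the radius, modify the plan as follows. At time $s$, move each plant to mode $j$ along a cheapest chain of switches, and keep it there.

If $X$ stays in $O$ after $s$, no plant loses from this change. Moreover, each plant which was to end outside $j$ gains at least $c_-$. Indeed, either it would have visited $j$ and paid to leave it, or it gains $\beta(T-s)=2c_+$ and pays at most $c_+$. If $X$ leaves $O$, each plant loses at most $M(T-s)+c_+\le C\e$.

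Under every prior, the conditional probability that $X$ leaves $O$ is at most some $\pi(\e)$, where $\pi(\e)\to0$ as $\e\to0$. So the conditional gain per plant is at least
$$\tfrac12c_-(1-\pi(\e))-C\e\,\pi(\e).$$
This is positive for small $\e$, independently of $N$ and $x_0$. The event on which the plan was modified has positive probability. This contradicts the optimality of $\La$ under $P^{\theta^*}$. \qed

\section{Existence of a fair price: a necessary and sufficient condition}

We now allow a general non-degenerate diffusion, and we let the initial time, state and mode vary.

\begin{assum}\label{A4}
$(i)$ $dX_t=a(t,X_t)\,dt+\sigma(t,X_t)\,dB_t$ in $\R^d$, where $a$ and $\sigma$ are bounded and Lipschitz and $\sigma\sigma^\top$ is uniformly elliptic.

$(ii)$ The functions $\psi_j(t,x)$ are bounded and continuous, $\xi=0$, and the costs are positive constants.

$(iii)$ $\Theta(t,x)$ is continuous for the Hausdorff distance.
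\end{assum}

Replacing each cost by that of the cheapest chain of switches changes none of the prices. We may thus assume $c_{jl}\le c_{ji}+c_{il}$. Let $v^j(t,x)$ be the lower price of a plant started in mode $j$ at $(t,x)$. Set
$$s^{ji}=v^j-v^i+c_{ji}\ge0,\qquad C_j=\{(t,x):\ s^{ji}(t,x)>0\mbox{ for all }i\ne j\}.$$
With $L$ the generator of $X$, we write
$$Dv=\sigma^\top\nabla v,\qquad \cG v=\partial_tv+Lv+H(t,x,Dv).$$
We will see that $Dv^j$ is continuous.

\begin{thm}\label{criterion}
Join two modes $i\ne j$ when $s^{ij}$ or $s^{ji}$ vanishes at some point $(0,x)$, and assume that this graph is connected. (For $m=2$ this means that, at time $0$, it is optimal to switch in at least one state.) Assume also that $m=2$, or that each $Dv^j(t,x)$ has a single worst drift for a.e.\ $(t,x)$. Then the following are equivalent.

$(a)$ $\Jl=\Ju$ for every initial time, state and mode.

$(b)$ $J_1=J_2$ for every initial time, state and mode.

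$(c)$ At every $(t,x)$, the vectors $Dv^1(t,x),\dots,Dv^m(t,x)$ have a common worst drift.
\end{thm}

Thus, as soon as the fair price fails to exist somewhere, two plants are worth strictly more than twice one plant for some initial data. The proof requires two lemmas. The first one is obtained by penalization, as in \cite{EF}.

\begin{lem}\label{reg}
The functions $v^j$ belong to $W^{1,2}_{q,loc}([0,T]\times\R^d)$ for all $q<\infty$. The functions $v^j$ and $Dv^j$ are bounded and continuous, and $\cG v^j$ is bounded. Moreover $\cG v^j+\psi_j\le0$ a.e., with equality a.e.\ on $C_j$.
\end{lem}
\pf Let $(v^j_n)_{j\in I}$ be the bounded strong solution of the Lipschitz semilinear system
$$\cG v^j_n+\psi_j+n\pi_j=0,\qquad v^j_n(T,\cdot)=0,\qquad \pi_j=\max_{i\ne j}(v^i_n-c_{ji}-v^j_n)^+ .$$
Put $\mu=\max_j\sup\pi_j$ and $M=\max_{i,j}\sup|\psi_i-\psi_j|$. Fix $i\ne j$ and let $y=v^i_n-c_{ji}-v^j_n$. We have $\pi_j\ge y$, and the triangle inequality for the costs gives $\pi_i\le\mu-y$. Since $H$ is Lipschitz in $z$, there is a bounded function $b$ such that
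$$\partial_ty+Ly+b\cdot Dy=\psi_j-\psi_i+n\pi_j-n\pi_i\ge2ny-M-n\mu .$$
As $y(T,\cdot)<0$, the maximum principle gives $y\le(M+n\mu)/(2n)$. Taking suprema, we get $n\mu\le M$.

Each $v^j_n$ therefore solves a linear equation whose drift and right side are bounded uniformly in $n$. By the parabolic $L^q$ estimates \cite[Chapter IV]{LSU}, the $v^j_n$ are bounded in $W^{1,2}_q$ on unit cylinders, uniformly in $n$ and in the cylinder. A subsequence converges locally uniformly, together with its gradients. The limit satisfies the obstacle constraints and has all the stated properties. By the It\^o--Krylov formula \cite[\S2.10]{Kr}, it yields a solution of (\ref{rbsde}) with $f=H$. By Proposition \ref{known}, it is $(v^j)$. \qed

Let $w^{ij}$ be the total lower price of two plants started in modes $i$ and $j$. Lemma \ref{reg} applies to this problem, whose modes are the pairs $(i,j)$. Define
$$u^{ij}=w^{ij}-v^i-v^j,\qquad \Gamma^{ij}(t,x)=\Gamma(t,x,Dv^i,Dv^j).$$

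\begin{lem}\label{pairs}
We have $u^{ij}=u^{ji}\ge0$ and
\begin{equation}\label{slack}
u^{i'j'}\le u^{ij}+s^{ii'}+s^{jj'} .
\end{equation}
Moreover $\cG u^{ij}\le-\Gamma^{ij}$ a.e.\ on $C_i\cap C_j$.
\end{lem}
\pf Each plant can follow its own optimal strategy, and the infimum over priors is superadditive. Hence $u^{ij}\ge0$. The inequality (\ref{slack}) is a rewriting of $w^{ij}\ge w^{i'j'}-c_{ii'}-c_{jj'}$. Finally $H(Dw^{ij})\ge H(Du^{ij})+H(Dv^i+Dv^j)$, so
$$\cG u^{ij}\le\cG w^{ij}-\cG v^i-\cG v^j-\Gamma^{ij}.$$
We conclude by Lemma \ref{reg}. \qed

\noindent{\it Proof of Theorem \ref{criterion}:} Assume $(c)$, and let $\hat\theta(t,x)$ be a Borel worst drift for $\sum_jDv^j$. It is a worst drift for each $Dv^j$. So the processes $v^j(t,X_t)$ also solve (\ref{rbsde}) with $f(t,z)=\hat\theta(t,X_t)\cdot z$. Proposition \ref{known}$(i)$ gives $\Ju\le\Jl$, which is $(a)$. Next, $(a)$ implies $(b)$ because $J_1\le J_2\le\Ju$.

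Assume $(b)$, that is, $u^{ii}\equiv0$ for all $i$. By (\ref{slack}),
\begin{equation}\label{vanish}
u^{il}=u^{li}=0\quad\mbox{wherever }s^{il}=0 .
\end{equation}
Fix a non-empty proper subset $A$ of $I$, and set
$$u=\min_{i\in A,\ j\notin A}u^{ij}.$$
We will use the fact that two functions of $W^{1,2}_{q,loc}$ have the same derivatives a.e.\ on the set where they coincide. In particular, at a.e.\ point, $\cG u^{ij}$ is the same for all minimizing pairs. We claim that this common value is non-positive.

Almost everywhere on $\{u=0\}$ it is zero. At a point where $u>0$, take a minimizing pair $(i,j)$. If the point is not in $C_i$, then $s^{il}=0$ for some $l\ne i$. By (\ref{vanish}) we must have $l\in A$, and by (\ref{slack}) the pair $(l,j)$ is also minimizing. Since $v^l=v^i+c_{il}>v^i$, this replacement can be repeated only finitely many times. The same reasoning applies to $j$. We reach a minimizing pair $(i',j')$ such that the point lies in $C_{i'}\cap C_{j'}$. The claim now follows from Lemma \ref{pairs}.

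By connectedness and (\ref{vanish}), $u(0,x_0)=0$ for some $x_0$. Start $X$ from this point. Apply the It\^o--Krylov formula to each $u^{ij}$, and Tanaka's formula to their minimum. We get
$$du(t,X_t)=\cG u^{\iota_t}(t,X_t)\,dt+Du^{\iota_t}(t,X_t)\,dB^\theta_t-d\ell_t ,$$
where $\iota_t$ is a minimizing pair, $\theta_t$ is a worst drift for $Du^{\iota_t}(t,X_t)$, and $\ell$ is non-decreasing. The law of $X_t$ has a density, so the drift term is non-positive. Thus $u(t,X_t)$ is a non-negative $P^\theta$-supermartingale starting from 0, and it vanishes identically. Since $X_t$ has full support for $t>0$, we obtain $u\equiv0$.

At any point, choose $i\in A$ and $j\notin A$ with $u^{ij}=0$. Follow switches with $s=0$, as above, until a pair $(i',j')$ is reached such that the point lies in $C_{i'}\cap C_{j'}$. By (\ref{slack}), $u^{i'j'}=0$ there. Outside a null set we then have $0=\cG u^{i'j'}\le-\Gamma^{i'j'}$, so $\Gamma^{i'j'}=0$. A non-negative function which is $C^1$ in $x$ has zero gradient where it vanishes. Applied to the functions $s$ along the two chains, this gives $Dv^i=Dv^{i'}$ and $Dv^j=Dv^{j'}$. Hence $\Gamma^{ij}=0$.

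Since $A$ was arbitrary, at a.e.\ point the graph of aligned pairs on $I$ is connected. Under either of our hypotheses, the vectors $Dv^j$ then have a common worst drift. This is equivalent to
$$H\Big(t,x,\sum_jDv^j\Big)=\sum_jH(t,x,Dv^j).$$
Both sides are continuous, so the equality holds everywhere, and $(c)$ follows. \qed

\begin{rem}{\rm
Take two modes and $\Theta=\{|\theta|\le\kappa\}$ with $\kappa>0$. When $d=1$, condition $(c)$ reads $\partial_xv^1\,\partial_xv^2\ge0$. It holds if both profits are non-decreasing in $x$, since the $v^j$ are then non-decreasing by the comparison theorem for $X$. So the classical plant driven by one price has a fair price. When $d\ge2$, condition $(c)$ requires $\nabla v^1$ and $\nabla v^2$ to be non-negatively proportional at every point. The one-factor monotone case is therefore not typical. \qed}
\end{rem}

\end{document}
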